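# The Hermitian uniform estimate from one application of the classical comparison principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinew and Kołodziej proved a uniform estimate for the complex Monge–Ampère equation on a compact Hermitian manifold, for right-hand sides dominated by capacity. We give a short proof of their theorem in full generality. The Hermitian substitutes for the comparison principle are replaced by one application of the classical comparison principle in a small ball. The unknown is placed on both sides of the comparison, and the error terms cancel. The proof never differentiates the metric and solves no auxiliary equation.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$. A function $u$ is *$\omega$-psh* if it is locally the sum of a smooth and a plurisubharmonic (psh) function, and $\omega_u:=\omega+dd^cu\ge0$. For a Borel set $E$, put
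$$\operatorname{cap}(E)=\sup\Big\{\int_E\omega_\rho^n:\ \rho\text{ is $\omega$-psh},\ 0\le\rho\le1\Big\}.$$

Fix $\alpha>0$ and a nondecreasing function $h:(0,\infty)\to(0,\infty)$ with $\int_1^\infty y^{-1}h(y)^{-1/n}\,dy<\infty$. We consider finite measures $\mu$ such that
$$\mu(K)\le F(\operatorname{cap}K)\quad\text{for all compact }K\subset X,\qquad F(s)=\frac{\alpha s}{h(s^{-1/n})},\quad F(0)=0. \tag{H}$$
Set
$$\kappa(s)=\alpha^{1/n}\Big[h(s^{-1/n})^{-1/n}+\int_{s^{-1/n}}^\infty\frac{dy}{y\,h(y)^{1/n}}\Big].$$
Both $F$ and $\kappa$ are nondecreasing, and $\kappa(s)\to0$ as $s\to0$.

**Theorem 1** (Dinew–Kołodziej). *Let $u$ be a bounded $\omega$-psh function with $\sup_Xu=0$ and $\inf_Xu=-S$. Suppose that $\omega_u^n$ satisfies* (H). *Then:*

(a) *$D\le C\,\kappa\big(\operatorname{cap}\{u<-S+D\}\big)$ for $0<D\le1$, where $C$ depends only on $(X,\omega)$.*

(b) *$S$ is bounded by a constant depending only on $X,\omega,\alpha,h$.*

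This is [DK, Theorem 4.3], together with the a priori bound deduced from it. There, (a) is stated with an unspecified constant for $D<1/(2B)$, where $B>1$ is a bound on the torsion of $\omega$. The function $u$ may be discontinuous, and the measure $\omega_u^n$ may be singular.

### Earlier proofs

The Kähler case is due to Kołodziej [K98, K03]. Its core is an inequality
$$t^n\operatorname{cap}(V_{s-t})\le L^n\int_{V_s}\omega_u^n \tag{1}$$
for sublevel sets $V_s$, which follows from the comparison principle. That principle fails for general Hermitian metrics, and this is the difficulty in Theorem 1.

Dinew and Kołodziej integrate by parts repeatedly to obtain a comparison principle with torsion errors. They then control the masses of all the mixed products $\omega_u^k\wedge\omega^{n-k}$ by a recursion in $k$. Kołodziej and Nguyen refined this into a "modified comparison principle" and deduced (a) for small $D$ with a dimensional constant [KN15, Theorems 0.2 and 5.3]. Guedj and Lu [GL23, §1] gave a more direct proof of such a principle, still by induction over mixed products with torsion terms. This route is the simplest proof of the full theorem that I know of.

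Other proofs treat measures with a density.

- Tosatti and Weinkove [TW] use Moser iteration for smooth data.
- Błocki [Bł] localizes at a minimum point and applies a local uniform estimate, which for $L^p$ densities is Kołodziej's.
- Guedj and Lu [GL23, Theorem 2.1] give a short proof for $L^p$ densities. It uses Kołodziej's uniform estimate for the local Dirichlet problem, Skoda's integrability theorem and a Hermitian domination principle.
- Orlicz densities are treated in [GP, GL25, Fa, DZZ] by auxiliary Monge–Ampère equations or psh envelopes.

These results do not cover all measures satisfying (H).

### What is new

The new step is Lemma 2. It proves (1) with $L=2$, for slightly perturbed sublevel sets, from the comparison principle in a ball of $\mathbb C^n$ and the binomial formula. This removes the Hermitian comparison and domination principles, the torsion computations and the induction over mixed products. No envelope, Dirichlet problem, exponential integrability or previously known uniform estimate takes their place. Since $\omega$ is never differentiated, the proof also applies to metrics that are merely continuous.

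Adding $|z|^2$ near a minimum point is Błocki's idea [Bł]. The test function $t\rho$ and the iteration are Kołodziej's, and we write the iteration in the short form of [EGZ, BGZ]. Comparison functions containing the unknown occur elsewhere, for instance in [KN15, Corollary 3.4]. To my knowledge they have not been used to cancel the error caused by $d\omega\ne0$.

Section 3 contains the whole proof of Theorem 1. Section 4 adds an explicit dimensional constant, the case of $L^p$ densities, and the existence theorem of [DK].

## 2. Four textbook facts in $\mathbb C^n$

**(F1) Products.** Consider currents $\gamma+dd^cv$, where $\gamma$ is a continuous real $(1,1)$-form and $v$ is a difference of bounded psh functions. Their wedge products are defined by multilinear expansion into Bedford–Taylor products. This is how $\omega_u^n$ is defined. By the convergence theorem for decreasing sequences [De, III.3.7], such a product is the weak limit of the products of the mollified factors. Hence it is symmetric and multilinear, and it is positive when all factors are positive. In particular, $(P+Q)^n\ge P^n+Q^n$ for $P,Q\ge0$.

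**(F2) Comparison principle** [BT82, Theorem 4.1]. If $f,g$ are bounded psh functions on a ball $\Omega$ and $\{f<g\}\Subset\Omega$, then
$$\int_{\{f<g\}}(dd^cg)^n\le\int_{\{f<g\}}(dd^cf)^n.$$

**(F3) Chern–Levine–Nirenberg inequality** [De, III.3.11]. If $K\subset\Omega$ is compact, $v,p$ are psh on $\Omega$, and $p$ is bounded, then
$$\int_K|v|\,(dd^cp)^n\le C_{K,\Omega}\,\|v\|_{L^1(\Omega)}\,\|p\|_{L^\infty(\Omega)}^n.$$

**(F4) Compactness** [Hö, Theorem 3.2.12]. A sequence of subharmonic functions on a ball, uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$.

## 3. Proof of Theorem 1

### Small balls

For every $\varepsilon>0$ there is $r\in(0,1]$ such that each point of $X$ is the centre of a coordinate ball $\Omega=\{|z|<r\}$ on which
$$\omega\le dd^cq\le(1+\varepsilon)\,\omega,\qquad q:=|z|^2. \tag{2}$$
Indeed, a linear change of coordinates gives $dd^cq=(1+\varepsilon/2)\,\omega$ at any given point, so (2) holds near it. Translating $z$ does not change $dd^cq$, so compactness gives a uniform radius.

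We take $\varepsilon=2^{-n-2}$.

### The key inequality

**Lemma 2.** *Let $u$ be a bounded $\omega$-psh function. On a ball $\Omega$ as above, put*
$$w=u+\tfrac12q,\qquad m=\inf_\Omega w,\qquad V_s=\{z\in\Omega: w(z)<m+s\}.$$
*If $V_s\Subset\Omega$ and $0<t\le\frac14$, then*
$$t^n\operatorname{cap}(V_{s-t})\le2^n\int_{V_s}\omega_u^n .$$

*Proof.* Let $\rho$ be $\omega$-psh with $0\le\rho\le1$. We compare
$$f=2u+2q\qquad\text{and}\qquad g=u+\tfrac32q+t\rho+(m+s-t).$$
The set $W=\{f<g\}=\{w<m+s-t+t\rho\}$ satisfies $V_{s-t}\subset W\subset V_s$. By (2),
$$0\le dd^cf\le2(\omega_u+\varepsilon\omega),\qquad dd^cg\ge\big(\omega_u+\tfrac14\omega\big)+t\,\omega_\rho .$$
So $f$ and $g$ are bounded psh functions on $\Omega$.

Put $M=(\omega_u+\frac14\omega)^n$. Since $2^n\varepsilon^k\le4^{-k}$ for $k\ge1$, the binomial formula gives
$$(dd^cf)^n\le2^n\omega_u^n+\sum_{k=1}^n\binom nk\,2^n\varepsilon^k\,\omega_u^{n-k}\wedge\omega^k\le2^n\omega_u^n+M .$$
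On the other hand, $(dd^cg)^n\ge t^n\omega_\rho^n+M$. Thus (F2) yields
$$t^n\int_W\omega_\rho^n+M(W)\le2^n\int_W\omega_u^n+M(W).$$
Cancel the finite number $M(W)$, use $V_{s-t}\subset W\subset V_s$, and take the supremum over $\rho$. ∎

### Two standard lemmas

The next two lemmas are the same as in the Kähler case. We include their proofs.

**Lemma 3.** *There is $C_1=C_1(X,\omega)$ such that*
$$\int_X(1+|u|)\,\omega_\rho^n\le C_1$$
*for all $\omega$-psh $u,\rho$ with $\sup_Xu=0$ and $0\le\rho\le1$. In particular, $\operatorname{cap}(X)<\infty$.*

*Proof.* Fix finitely many balls satisfying (2) whose halves $\{|z|\le r/2\}$ cover $X$.

Given $\omega$-psh functions $u_j$ with $\sup_X u_j=0$, apply (F4) to $u_j+q$ on each ball, passing to subsequences. Overlapping balls fall under the same alternative, so all the balls do. The limit $-\infty$ is excluded by $\sup_X u_j=0$. Hence the normalized $\omega$-psh functions form a relatively compact, and so bounded, subset of $L^1(X)$.

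On each ball, apply (F3) to $v=u+q-2$ and $p=\rho+q$. Since $1+|u|\le|v|\le2+|u|$, $0\le p\le2$ and $\omega_\rho\le dd^cp$, the claim follows by summing over the half-balls. ∎

**Lemma 4.** *Let $\mu$ satisfy* (H), *and let $(V_s)_{0<s\le\delta}$ be an increasing family of nonempty open subsets of $X$. Suppose that, for some $L>0$,*
$$t^n\operatorname{cap}(V_{s-t})\le L^n\mu(V_s)\qquad(0<t<s\le\delta).$$
*Then $\delta\le eL\,\kappa(\operatorname{cap}V_\delta)$.*

*Proof.* Put $a(s)=\operatorname{cap}(V_s)^{1/n}$. This is positive, because $V_s$ has positive volume. Put $\theta(x)=\alpha^{1/n}h(1/x)^{-1/n}$, a nondecreasing function. By inner regularity, (H) holds for open sets, so
$$t\,a(s-t)\le L\,a(s)\,\theta(a(s)). \tag{3}$$
Define $A_j=e^{-j}a(\delta)$, $t_j=eL\,\theta(A_j)$, $s_0=\delta$ and $s_{j+1}=s_j-t_j$.

Suppose that $\sum_jt_j<\delta$. Then $s_j$ decreases to some $s_\infty>0$, and (3) gives $a(s_j)\le A_j$ by induction. This forces $a(s_\infty)=0$, a contradiction. Therefore
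$$\delta\le eL\sum_{j\ge0}\theta(A_j)\le eL\Big[\theta(A_0)+\int_0^{A_0}\theta(x)\frac{dx}x\Big]=eL\,\kappa(\operatorname{cap}V_\delta).\qquad∎$$

### Conclusion

(a) Let $\delta=Dr^2/8$. Centre the ball $\Omega$ at a point where $u<-S+\delta$, and use the notation of Lemma 2. Then $m<-S+\delta$, so
$$u+\tfrac12q<-S+2\delta\quad\text{on }V_\delta .$$
It follows that $V_\delta\subset\{u<-S+D\}$. Also $q<4\delta\le r^2/2$ on $V_\delta$, so $V_\delta\Subset\Omega$. For $s>0$ the set $V_s$ is nonempty, and it is open because $u$ is upper semicontinuous. Lemmas 2 and 4 give $\delta\le2e\,\kappa(\operatorname{cap}V_\delta)$. Hence
$$D\le16e\,r^{-2}\,\kappa\big(\operatorname{cap}\{u<-S+D\}\big).$$

(b) Assume $S>0$. On $\{u<-S+1\}$ we have $1+|u|>S$, so by Lemma 3 this set has capacity at most $C_1/S$. Part (a) with $D=1$ gives
$$\kappa(C_1/S)\ge \frac{r^2}{16e}.$$
Since $\kappa(s)\to0$ as $s\to0$, this bounds $S$. Theorem 1 is proved. ∎

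## 4. Complements

Nothing in this section is needed for Theorem 1. From now on $\omega$ is smooth.

### 4.1. A constant depending only on the dimension

As in [DK], let $B>1$ satisfy
$$-B\omega^2\le n\,dd^c\omega\le B\omega^2,\qquad -B\omega^3\le n^2\,d\omega\wedge d^c\omega\le B\omega^3. \tag{4}$$
A statement in terms of $B$ must involve derivatives of $\omega$. Even so, one integration by parts is enough, and no induction is needed.

**Proposition 5.** *For $0<D<1/(2B)$, Theorem 1(a) holds with $C=24e\,n(2n+1)^2$.*

We use three more standard facts.

- Every $\omega$-psh function is a decreasing limit of smooth ones [BK].
- For bounded psh functions, $v_0\,dd^cv_1\wedge\dots\wedge dd^cv_k$ is weakly continuous along decreasing sequences [De, III.3.7].
- On the set $\{v_1>v_2\}$, a factor $dd^c\max(v_1,v_2)$ in a Bedford–Taylor product may be replaced by $dd^cv_1$ [BT87, §4].

*Proof.* Put $N=2n+1$ and $U_s=\{u<-S+s\}$. We claim that
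$$t^n\operatorname{cap}(U_{s-t})\le(2n)^n\int_{U_s}\omega_u^n\qquad\text{for }0<t<s\le\frac1{24N^2B}. \tag{5}$$
The proposition then follows from Lemma 4 with $L=2n$ and $\delta=D/(12N^2)$.

Let $\rho$ be $\omega$-psh with $0\le\rho\le1$, and set
$$\phi=-S+s-t+t\rho,\qquad P=2n\,\omega_u,\qquad Q=\omega_\phi,\qquad \Theta=P+Q,\qquad T=\Theta^{n-1}.$$
Then $\Theta=N\omega+dd^c(2nu+\phi)$ and $\omega\le2Q\le2\Theta$. Terms with a negative exponent are omitted below. By (4),
$$R:=(n-1)N\,dd^c\omega\wedge\Theta^{n-2}+(n-1)(n-2)N^2\,d\omega\wedge d^c\omega\wedge\Theta^{n-3}\le12N^2B\;Q\wedge T .$$
For smooth data, $R=dd^cT$.

Choose $\tau>0$ such that $\omega_u\wedge T$ puts no mass on $\{u=\phi-\tau\}$. This excludes only countably many values. Put
$$W=\{u<\phi-\tau\}\subset U_s,\qquad \psi=\max(u,\phi-\tau),\qquad I=\int_WQ\wedge T.$$
Then $0\le\psi-u\le s\mathbf 1_W$, and
$$I-\int_W\omega_u\wedge T\le\int_X(\omega_\psi-\omega_u)\wedge T=\int_X(\psi-u)\,R\le\frac I2 .$$
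The first inequality follows from the third fact above. The equality is Stokes' formula for smooth $u,\phi,\psi$, and it extends to bounded ones by the first two facts. Hence $nI\le\int_WP\wedge T$.

Since $0\le P\le\Theta$,
$$P\wedge T-P^n=P\wedge Q\wedge\sum_{k=0}^{n-2}P^k\wedge\Theta^{n-2-k}\le(n-1)\,Q\wedge T .$$
Therefore $nI\le\int_WP^n+(n-1)I$. As $\Theta\ge Q\ge t\omega_\rho$, we obtain
$$t^n\int_W\omega_\rho^n\le I\le(2n)^n\int_{U_s}\omega_u^n .$$
As $\tau\downarrow0$, the sets $W$ increase to $\{u<\phi\}\supset U_{s-t}$. Taking the supremum over $\rho$ proves (5). ∎

### 4.2. Densities in $L^p$

We recall why these satisfy (H). For a compact subset $K$ of a ball $\Omega$, let $\operatorname{Cap}(K,\Omega)$ be the supremum of $\int_K(dd^cv)^n$ over psh functions $v$ on $\Omega$ with $-1\le v\le0$. The local volume–capacity inequality (see [K98] or [ACKPZ]) gives $\operatorname{vol}(K)\le C_k\operatorname{Cap}(K,\Omega)^k$ for every $k\ge1$.

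Let $\Omega$ be one of the balls in the proof of Lemma 3. Choose $\chi\in C_c^\infty(\Omega)$ with $\chi\le0$ and $\chi<-1$ on the closed half-ball. Choose $\lambda\ge1$ with $dd^c\chi\ge-\lambda\omega$. For $v$ as above, the function $\rho=1+\lambda^{-1}\max(v,\chi)$, extended by $1$, is $\omega$-psh and takes values in $[0,1]$. It equals $1+v/\lambda$ near the half-ball. So $\operatorname{Cap}(K,\Omega)\le\lambda^n\operatorname{cap}(K)$ for compact $K$ in the half-ball.

Summing over the cover gives $\operatorname{vol}(K)\le C_k'\operatorname{cap}(K)^k$ for all compact $K\subset X$. If $0\le G\in L^p$ with $p>1$, Hölder's inequality now yields
$$\int_KG\,\omega^n\le C_p\|G\|_{L^p}\operatorname{cap}(K)^2.$$
This is (H) with $h(y)=y^n$. So Theorem 1 bounds the oscillation of every bounded solution of $\omega_u^n=G\omega^n$ in terms of $X,\omega,p$ and $\|G\|_{L^p}$.

### 4.3. Continuous solutions

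The cancellation in Lemma 2 also gives a stability estimate of the kind found in [KN15, KN20].

**Lemma 6.** *Let $S\ge1$ and $0<\eta\le\frac13$. There is $c>0$, depending only on $X,\omega,\alpha,h,\eta$, with the following property. If $u,v$ are bounded $\omega$-psh functions, $-S\le v\le0$, and $\omega_u^n$ satisfies* (H), *then*
$$\sup_X(v-u)\le4\eta S+c^{-1}\int_X|u-v|\,\omega_u^n .$$

*Proof.* Use balls satisfying (2) with $\varepsilon=2^{-n}\eta$. Put $\delta=\eta r^2/4$ and $\psi=(1-3\eta)v$. Centre $\Omega$ at a point where $u-\psi<\inf_X(u-\psi)+\delta$. Define $m$ and $V_s$ as in Lemma 2, now with $w=u-\psi+\eta q$.

On $V_\delta$ we have $w<\inf_X(u-\psi)+2\delta$. Thus $q<r^2/2$ there, and $V_\delta\Subset\Omega$. Since $v\le\psi\le v+3\eta S$, we also have
$$v-u\ge\sup_X(v-u)-4\eta S\quad\text{on }V_\delta. \tag{6}$$

For $0<t<s\le\delta$ and $\rho$ as before, compare
$$f=2u+2q\qquad\text{and}\qquad g=u+\psi+(2-\eta)q+t\rho+(m+s-t).$$
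Again $V_{s-t}\subset\{f<g\}\subset V_s$. Moreover,
$$dd^cg\ge\omega_u+(2\eta-t)\omega+t\omega_\rho\ge(\omega_u+\eta\omega)+t\omega_\rho,$$
and $2^n\varepsilon^k\le\eta^k$ for $k\ge1$. With $M=(\omega_u+\eta\omega)^n$, we therefore have $(dd^cf)^n\le2^n\omega_u^n+M$ and $(dd^cg)^n\ge t^n\omega_\rho^n+M$. So (F2) gives (1) with $L=2$.

Lemma 4, applied on $(0,\delta/2]$, gives a uniform positive lower bound for $\operatorname{cap}(V_{\delta/2})$. Then (1) with $s=\delta$ and $t=\delta/2$ gives $\int_{V_\delta}\omega_u^n\ge c>0$. Integrating (6) over $V_\delta$ finishes the proof. ∎

**Corollary 7** ([DK, Theorem 5.2]). *Assume that $\int_X\omega_v^n=\int_X\omega^n$ for all bounded $\omega$-psh $v$. Let $G\ge0$ satisfy $\int_XG\omega^n=\int_X\omega^n$, and suppose that $G\omega^n$ satisfies* (H). *Then $\omega_u^n=G\omega^n$ has a continuous $\omega$-psh solution.*

*Proof.* We first show how to pass to a limit. Suppose that $G_j\to G$ almost everywhere and $0\le G_j\le G^*$, where $G^*\omega^n$ satisfies (H) for some $\alpha,h$. Suppose also that $\omega_{u_j}^n=G_j\omega^n$, with $u_j$ continuous and $\omega$-psh, and $\sup_Xu_j=0$.

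By Theorem 1, the $u_j$ are uniformly bounded. By the compactness shown in the proof of Lemma 3, a subsequence converges almost everywhere, and hence in $L^1(G^*\omega^n)$. Lemma 6, with $\eta$ arbitrarily small, shows that this subsequence is uniformly Cauchy. The Monge–Ampère operator is continuous under uniform convergence, so the limit is a continuous solution for $G$.

As in [DK], we start from the theorem of Tosatti and Weinkove [TW]: for smooth $G>0$ there are a smooth $\omega$-psh $u$ and a constant $b>0$ with $\omega_u^n=bG\omega^n$. Our assumptions force $b=1$.

If $G$ is bounded, approximate it by uniformly bounded smooth positive functions with the same integral. A constant serves as $G^*$, by §4.2. For general $G$, take $G_j=b_j\min(G,j)$, where the constants $b_j\to1$ normalize the integral. Then $G^*=2G$ works for large $j$. ∎
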